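\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wi}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title[A short proof of the Ono--Pajitnov estimates]
{Hamiltonian fixed points and the fundamental group:
a short proof of the Ono--Pajitnov estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ono and Pajitnov bounded the number of periodic orbits of a
non-degenerate Hamiltonian on a weakly monotone symplectic manifold
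from below in terms of the finite quotients of the fundamental group.
They also found an orbit of Conley--Zehnder index $1-n$ on every closed
symplectic manifold with infinite fundamental group.
We give a short proof of both theorems. Starting from the ordinary
Piunikhin--Salamon--Schwarz theorem, we lift just one family of
one-dimensional moduli spaces to a covering. This gives a single
relation in the completed group ring, and the estimates follow from it
by elementary counting.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected symplectic manifold $(M,\omega)$ of
dimension $2n>0$, and a smooth Hamiltonian $H:\rr/\zz\times M\to\rr$
whose contractible $1$-periodic orbits are non-degenerate.
Write $p(H)$ for the number of these orbits. Their Conley--Zehnder
indices are defined modulo $2N$, where $N\geq 0$ is the minimal Chern
number, and we write $p_j$ for the number of orbits of index $j$.
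The index is normalized so that the class of a point has degree $-n$ in
Floer homology. The manifold is \emph{weakly monotone} if no
$A\in\pi_2(M)$ has both $\omega(A)>0$ and $3-n\leq c_1(A)<0$.

V.~I.~Arnold conjectured that $p(H)$ is at least the Morse number of
$M$. The homological form of the conjecture was proved by A.~Floer
\cite{Floer} for monotone manifolds, in \cite{HS,Ono} for weakly
monotone ones, and in \cite{FO,LT} for all $M$ over $\qq$; for integer
coefficients see \cite{BX1}. A counterexample to the original form is
presented in the recent preprint \cite{OA}.

Homology sees only part of the fundamental group. For a group $G$, let
$d(G)$ be the least number of generators of $G$, and let $\delta(G)$ be
the least number of generators of the augmentation ideal of $\zz[G]$ as
a left module. K.~Ono and A.~Pajitnov \cite[Theorem 5.7]{OP} proved that
if $M$ is weakly monotone and $\pi_1(M)$ maps onto a non-trivial finite
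group $G$, then
\[
p_{1-n}\geq\max(1,\delta(G)-1),\qquad p(H)\geq\delta(G),
\]
and moreover $p(H)\geq d(G)$ when $G$ is solvable or simple.
They also proved that $p_{1-n}\geq1$ for arbitrary $M$ with infinite
fundamental group \cite[Theorem 5.9]{OP}. For monotone $M$ with
$\pi_1(M)\neq1$, J.-F.~Barraud \cite{Barraud} obtained an orbit of
index $1-n$ by a geometric argument. Stronger bounds are known for
symplectically aspherical manifolds \cite{DG,PB}.

The proof in \cite{OP} builds the Floer complex of a covering and shows
that it is chain equivalent to the Morse complex of the covering. It
then estimates the ranks of equivalent complexes by Betti numbers with
local coefficients. These are related to $\delta(G)$ and $d(G)$ by the
cohomological formula for $\delta(G)$ and by Gruenberg's theorem on
solvable groups (see \cite{CGK,Gruenberg,Rog}). Infinite groups require
a separate argument.

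In this paper we prove the two theorems in full (Theorems
\ref{t:monotone} and \ref{t:general}) by a shorter route. On the
covering we use one fact only: the Floer chain that represents a point
is fixed by the deck group up to boundaries. No chain equivalence on the
covering is needed, nor even the identity $\partial^2=0$ there.
This fact gives a relation
\begin{equation}\label{f:rel}
(g-1)\,\theta\ \in\ R\alpha_1+\dots+R\alpha_s
\quad\text{for all } g\in G,\qquad s=p_{1-n},
\end{equation}
in the Novikov completion $R$ of the group ring, where $\theta$ has
augmentation $1$ and the $\alpha_i$ have augmentation $0$.
If $s=0$, then $\theta$ is an invariant element of the group ring. This
settles the existence of an orbit for finite and infinite groups at
once. In general, \eqref{f:rel} shows that every $g-1$ is a combination
of the $s+1$ elements $1-\theta,\alpha_1,\dots,\alpha_s$. One counting
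lemma turns this into the bounds for both $\delta(G)$ and $d(G)$.

We quote two results without proof, and \cite{OP} relies on both. The
first is the Piunikhin--Salamon--Schwarz (PSS) theorem on $M$ itself,
with untwisted coefficients. The second, needed only for the clause on
simple groups, is that finite simple groups are generated by two
elements. The further estimates of \cite{OP}, which concern the special
cases $N=0$ and $N>n$ or other indices, are not discussed here.

Several of the ideas come from earlier work. Labelling trajectories by
deck transformations is the starting point of \cite{OP}. Discs through a
base point, together with an augmentation of the Floer complex, are the
main tools of \cite{Barraud}. The idea of using as little of the PSS
construction as possible appears in \cite{FW}. The counting lemma is
W.~Gasch\"utz's argument with complements \cite{Ga}. Its consequence,
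Proposition \ref{p:gen}, is known \cite{CGK,Gruenberg}, and the passage
from finite quotients to $\zz$ in its proof is in the spirit of
R.~Swan \cite{Swan}. What we add is the derivation of \eqref{f:rel} and
the direct path from it to the estimates.

\section{The class of a point on the covering space}

\subsection{Novikov rings: notation}

Put $\kk=\zz$ if $M$ is weakly monotone, and $\kk=\qq$ otherwise.
For an abelian group $W$, let $W((T))$ be the group of formal sums
$\sum_{a\in\rr}w_aT^a$, $w_a\in W$, that have only finitely many
non-zero terms with exponent below any given bound.
If $W$ is a ring or a field, so is $W((T))$.
For a group $G$ we put
\[
\Lambda=\kk((T)),\qquad R=\kk[G]((T)).
\]
The augmentation of $\kk[G]$, whose kernel we call $I$, extends to a
ring homomorphism $\ve:R\to\Lambda$ with kernel $I((T))$.
All modules are left modules.

\subsection{Review of the PSS map}

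Choose a Morse--Smale pair on $M$ with a single local minimum $q$.
The letter $y$ will denote a critical point of index $1$. The two
negative gradient lines $\gamma_y^{+},\gamma_y^{-}$ issuing from $y$ end
at $q$, and they enter the Morse differential with signs $+$ and $-$.

Let $\PP_0$ and $\PP_1$ be the sets of orbits of index $-n$ and $1-n$
modulo $2N$. They are disjoint. For each of these orbits fix a capping
disc for which the index is exactly $-n$, respectively $1-n$.
The letters $x$ and $z$ will denote elements of $\PP_0$ and $\PP_1$.

We consider Floer cylinders from $z$ to $x$, up to translation, and
\emph{spiked discs} from a critical point to an orbit. A spiked disc is
a negative gradient half-line issuing from the critical point, together
with a disc centred at the end of the half-line. The disc solves Floer's
equation with the Hamiltonian term cut off near the centre, and is
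asymptotic to the orbit. The fixed cappings close up a configuration $u$
of either kind to a sphere. We keep only those $u$ for which this sphere
has Chern number zero, and denote its symplectic area by $a(u)$. The
area is additive under concatenation. We obtain moduli spaces
$\MM(z,x)$, $\MM(q,x)$, $\MM(y,z)$ of dimension $0$, and $\MM(y,x)$ of
dimension $1$.

Here is what we need from the PSS construction. For weakly monotone $M$
the source is \cite{PSS}, with the Floer complex of \cite{HS,Ono} and
the orientations of \cite{FH}. For arbitrary $M$ it is
\cite[Theorem 1.1 and \S\S2--3]{Lu}. In that case the moduli spaces are
replaced by the virtual cycles of \cite{LT}. Their points are still
stable maps to $M$ with the same asymptotics, but they solve a perturbed
equation.\footnote{The sources use the Novikov ring of
$\pi_2(M)/(\ker\omega\cap\ker c_1)$. We work in fixed degrees, embed the
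degree zero part of that ring in $\Lambda$ by $A\mapsto T^{\omega(A)}$,
and extend scalars. As usual, the auxiliary data may include a
perturbation of $H$ that changes neither the orbits nor their indices.}

\begin{theo}[\cite{PSS,Lu}]\label{t:pss}
For suitable auxiliary data the following hold.
\begin{enumerate}
\item[(A)] Each of the zero-dimensional spaces has finitely many points
of area below any given bound. Each point $u$ has a weight $w(u)\in\kk$,
which is a sign when $\kk=\zz$. The Floer differential
$\partial:\Lambda^{\PP_1}\to\Lambda^{\PP_0}$ and the PSS map $\Phi$ are
given by the counts with weights $w(u)T^{a(u)}$. In particular,
\[
\partial z=\sum_x\sum_{u\in\MM(z,x)}w(u)T^{a(u)}x,\qquad
\Phi(q)=\sum_x\sum_{v\in\MM(q,x)}w(v)T^{a(v)}x .
\]
\item[(B)] The part of $\MM(y,x)$ of a given area compactifies to an
oriented one-dimensional manifold, which is branched and rationally
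weighted when $\kk=\qq$. Its boundary consists of the following broken
configurations of that area:
\begin{itemize}
\item $(\gamma_y^\pm,v)$ with $v\in\MM(q,x)$, of weight $\pm w(v)$;
\item $(v,u)\in\MM(y,z)\times\MM(z,x)$, of weight $-w(v)w(u)$.
\end{itemize}
\item[(C)] There is a chain map $\Psi$ from the Floer complex to the
Morse complex with Novikov coefficients such that $\Psi\Phi$ induces the
identity in homology.
\end{enumerate}
\end{theo}

Statement (B) is the usual cobordism showing that $\Phi$ is a chain map.
We use (C) only as follows. For $c\in\Lambda^{\PP_0}$, let
$e(c)\in\Lambda$ be the coefficient of $q$ in $\Psi(c)$. Since
$\gamma_y^+$ and $\gamma_y^-$ cancel, $q$ has coefficient zero in every
Morse boundary. Both $\Psi(\partial z)$ and $\Psi\Phi(q)-q$ are Morse
boundaries, so
\begin{equation}\label{f:e}
e\circ\partial=0,\qquad e(\Phi(q))=1 .
\end{equation}
In particular $\PP_0$ is not empty, and therefore
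\begin{equation}\label{f:total}
p(H)\geq p_{1-n}+1 .
\end{equation}

\subsection{Lifting to a regular cover}

Let $G$ be any quotient of $\pi_1(M)$, and let $\wi M\to M$ be the
corresponding covering, with $G$ acting on the left. For each critical
point and each contractible orbit $b$ fix a lift $\wi b$.

A configuration $u$ from $b$ to $b'$, possibly broken or with sphere
bubbles, has a unique lift that starts at $\wi b$. Indeed, every loop in
its domain maps to a contractible loop, because the orbits are
contractible. The lift ends at $g(u)\wi b'$ for a unique $g(u)\in G$.
Lifting the two pieces of a broken configuration in turn gives
\[
g(v,u)=g(v)\,g(u).
\]
The function $g$ is locally constant on the compactified moduli spaces,
since nearby configurations are uniformly close after
reparametrization, and so have nearby lifts.

Choose $\wi y$ so that $g(\gamma_y^-)=1$, and put $g_y=g(\gamma_y^+)$.
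The loops formed by the pairs $\gamma_y^\pm$ generate $\pi_1(M,q)$, so
the elements $g_y$ generate $G$.

Put $[u]=w(u)g(u)T^{a(u)}\in R$. Define an $R$-linear map
$D:R^{\PP_1}\to R^{\PP_0}$ and elements $\sigma\in R^{\PP_0}$,
$\tau_y\in R^{\PP_1}$ by
\[
Dz=\sum_x\sum_{u\in\MM(z,x)}[u]\,x,\quad
\sigma=\sum_x\sum_{v\in\MM(q,x)}[v]\,x,\quad
\tau_y=\sum_z\sum_{v\in\MM(y,z)}[v]\,z .
\]
These sums make sense by (A). Applying $\ve$ to the coefficients turns
$D$ into $\partial$ and $\sigma$ into $\Phi(q)$.

\begin{lemm}\label{l:inv}
For every $g\in G$ the element $(g-1)\sigma$ lies in the image of $D$.
\end{lemm}

\begin{proof}
Fix $y$, $x$, an area $a$ and an element $h\in G$. In the compact
one-dimensional manifold of (B), the configurations $u$ with $g(u)=h$
form an open and closed subset. The boundary of this subset therefore
has total weight zero. By (B), that total weight is the coefficient of
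$hT^ax$ in $(g_y-1)\sigma-D\tau_y$. Hence
\[
(g_y-1)\sigma=D\tau_y .
\]
So the stabilizer in $G$ of the class of $\sigma$ in the cokernel of $D$
contains every $g_y$, and must be all of $G$.
\end{proof}

\begin{prop}\label{p:rel}
Let $s=p_{1-n}$. There are $\theta\in R$ with $\ve(\theta)=1$ and
$\alpha_1,\dots,\alpha_s\in I((T))$ that satisfy \eqref{f:rel}.
\end{prop}

\begin{proof}
Let $E:R^{\PP_0}\to R$ be the $R$-linear map with
$E(x)=e(x)\in\Lambda\subset R$. Write $\PP_1=\{z_1,\dots,z_s\}$, and put
$\theta=E(\sigma)$ and $\alpha_i=E(Dz_i)$. By \eqref{f:e},
\[
\ve(\theta)=e(\Phi(q))=1,\qquad \ve(\alpha_i)=e(\partial z_i)=0 .
\]
Applying $E$ to the conclusion of Lemma \ref{l:inv} gives \eqref{f:rel}.
\end{proof}

\section{Generators of groups and of augmentation ideals}

The rest of the argument is algebra. We keep the notation of
Proposition \ref{p:rel}.

\subsection{Two consequences of the relation}

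\begin{lemm}\label{l:zero}
If $s=0$, then $G$ is finite and $|G|$ is invertible in $\kk$.
\end{lemm}

\begin{proof}
By \eqref{f:rel}, $g\theta=\theta$ for all $g\in G$. The coefficient of
$T^0$ in $\theta$ is thus an invariant element of $\kk[G]$ with
augmentation $1$. All group elements occur in it with the same
coefficient $c\neq0$. Its support is finite, so $G$ is finite and
$c\,|G|=1$.
\end{proof}

From now until the end of this section, $\kk=\zz$ and $G$ is finite.
Every simple $\zz[G]$-module is then a finite-dimensional vector space
over some prime field $\ff_\ell$.

\begin{lemm}\label{l:hom}
For every simple $\zz[G]$-module $V$ we have
$|\Hom_G(I,V)|\leq|V|^{s+1}$.
\end{lemm}

\begin{proof}
Put $\alpha_0=1-\theta\in I((T))$. By \eqref{f:rel}, for every $g\in G$,
\begin{equation}\label{f:span}
g-1=(g-1)\alpha_0+(g-1)\theta\ \in\ R\alpha_0+R\alpha_1+\dots+R\alpha_s .
\end{equation}
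A series $\varphi=\sum\varphi_aT^a$ with $\varphi_a\in\Hom_G(I,V)$
defines, by multiplication of series, an $R$-linear map
$I((T))\to V((T))$. Consider
\[
\Hom_G(I,V)((T))\longrightarrow V((T))^{s+1},\qquad
\varphi\longmapsto\big(\varphi(\alpha_0),\dots,\varphi(\alpha_s)\big).
\]
This map is linear over the field $\ff_\ell((T))$. If $\varphi$ is in
its kernel, then $\varphi(g-1)=0$ for all $g$ by \eqref{f:span}. The
elements $g-1$ span $I$, so all $\varphi_a$ vanish. The map is therefore
injective, and
$\dim_{\ff_\ell}\Hom_G(I,V)\leq(s+1)\dim_{\ff_\ell}V$.
\end{proof}

\subsection{Counting complements}

For a group $X$ and a $\zz[X]$-module $V$, let $\Der(X,V)$ be the set of
derivations, that is, of maps $c:X\to V$ with $c(gh)=c(g)+g\,c(h)$.
The formula $c(g)=\varphi(g-1)$ identifies $\Hom_G(I,V)$ with
$\Der(G,V)$.

\begin{lemm}\label{l:count}
Let $r\geq1$, and let $X$ be one of the following:
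\begin{enumerate}
\item a finite $\zz[G]$-module with $|\Hom_G(X,V)|\leq|V|^r$ for every
simple $\zz[G]$-module $V$;
\item a finite solvable group with $|\Der(X,V)|\leq|V|^r$ for every
simple $\zz[X]$-module $V$.
\end{enumerate}
Then $X$ is generated by $r$ elements.
\end{lemm}

\begin{proof}
We treat both cases together, writing $X$ multiplicatively, and use
induction on $|X|$. Assume that $X$ is non-trivial. Let $V$ be a minimal
non-trivial submodule in case (1), or a minimal non-trivial normal
subgroup in case (2). In case (2) the group $V$ is abelian, since $X$ is
solvable, and conjugation makes it a simple $\zz[X]$-module. The
hypothesis passes to $X/V$, which therefore has a generating $r$-tuple.
This tuple has $|V|^r$ lifts to $X$.

Suppose that no lift generates $X$. Each lift then generates a proper
submodule, or subgroup, $Y$ with $VY=X$. The intersection $V\cap Y$ is a
submodule, or a normal subgroup, of $X$. It is smaller than $V$, and so
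it is trivial. Thus $Y$ maps isomorphically onto $X/V$, and contains
only one of the lifts.

The projection $c_Y:X\to V$, given by $v\eta\mapsto v$ for $v\in V$ and
$\eta\in Y$, is a non-zero module homomorphism in case (1) and a
non-zero derivation in case (2). Its zero set is $Y$, so different lifts
give different maps $c_Y$. Together with the zero map we have found
$|V|^r+1$ homomorphisms, or derivations. This contradicts the
hypothesis.
\end{proof}

\begin{prop}\label{p:gen}
Let $r\geq2$, and suppose that $|\Hom_G(I,V)|\leq|V|^r$ for every simple
$\zz[G]$-module $V$. Then $\delta(G)\leq r$. If $G$ is solvable, then
also $d(G)\leq r$.
\end{prop}

\begin{proof}
The second assertion is Lemma \ref{l:count}(2). For the first, put
$m=|G|$ and $\nu=m-\sum_{g\in G}g\in I$. We have $\xi\nu=m\xi$ for all
$\xi\in I$, so $\nu$ generates the module $I/jI$ whenever $j$ is prime
to $m$.

By Lemma \ref{l:count}(1), there are $\beta_1,\dots,\beta_r\in I$ that
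generate $I/mI$. Replace $\beta_1$ by $(m+1)\beta_1-m\nu$. This does not
change $\beta_1$ modulo $mI$, and makes it congruent to $\nu$ modulo
$(m+1)I$. The module $Q=I/\zz[G]\beta_1$ now satisfies $Q=(m+1)Q$. Being
a finitely generated abelian group, it is finite.

For a prime $\ell$, the module $Q/\ell Q$ is generated by
$\beta_2,\dots,\beta_r$ if $\ell$ divides $m$, and by $\nu$ otherwise.
Since $r-1\geq1$, in either case it is generated by $r-1$ elements.
Hence $|\Hom_G(Q,V)|\leq|V|^{r-1}$ for every simple $V$. By Lemma
\ref{l:count}(1), $Q$ is generated by $r-1$ elements. Their lifts and
$\beta_1$ generate $I$.
\end{proof}

\section{Lower bounds for the number of periodic orbits}

\subsection{Weakly monotone manifolds}

\begin{theo}[Ono--Pajitnov]\label{t:monotone}
Let $M$ be weakly monotone.
\begin{enumerate}
\item If $\pi_1(M)\neq1$, then $p_{1-n}\geq1$.
\item If $\pi_1(M)$ maps onto a non-trivial finite group $G$, then
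\begin{enumerate}
\item $p_{1-n}\geq\max(1,\delta(G)-1)$ and $p(H)\geq\delta(G)$;
\item $p(H)\geq d(G)$, provided that $G$ is solvable or simple;
\item $p(H)\geq2$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
Here $\kk=\zz$. If $p_{1-n}=0$, then Lemma \ref{l:zero}, applied to the
universal covering, shows that $\pi_1(M)$ is trivial. This proves (1).

For (2), use the covering with group $G$ and put $r=p_{1-n}+1$.
By (1) and \eqref{f:total} we have $2\leq r\leq p(H)$, which proves (c).
Lemma \ref{l:hom} and Proposition \ref{p:gen} give $\delta(G)\leq r$,
which proves (a). They also give $d(G)\leq r$ when $G$ is solvable.
Finally, every finite simple group is generated by two elements
\cite{AG}, so $d(G)\leq2\leq r$ when $G$ is simple. This proves (b).
\end{proof}

\begin{rema}
The assumption $G\neq1$ is tacit in \cite[Theorem 5.7]{OP}. It is needed
for the bound $p_{1-n}\geq1$, as the height function on $S^2$ shows.
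For $G=1$ the bounds on $p(H)$ in (a) and (b) are vacuous. Part (c) is
stated in \cite{OP} for non-cyclic $G$.
\end{rema}

\subsection{Arbitrary closed symplectic manifolds}

\begin{theo}[Ono--Pajitnov]\label{t:general}
For any closed connected symplectic manifold $M$ with infinite
fundamental group, $p_{1-n}\geq1$.
\end{theo}

\begin{proof}
Apply Lemma \ref{l:zero} to the universal covering.
\end{proof}

\begin{rema}
Weak monotonicity entered only through the choice $\kk=\zz$ in Theorem
\ref{t:pss}. S.~Bai and G.~Xu \cite{BX2} have constructed an integral
PSS isomorphism for all closed symplectic manifolds. This suggests that
the hypothesis can be removed from Theorem \ref{t:monotone}, but we do
not prove that here.
\end{rema}

\end{document}
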